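\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\V}{\mathcal V}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\textbf{Existence of Multivariate Logistic Models\\[1mm] for Any Number of Responses}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A multivariate logistic model describes categorical responses through their univariate margins and their Glonek--McCullagh interactions, those of order three or more being commonly set to zero. With three or more responses, the specified values may belong to no joint distribution. We prove that a joint distribution exists whenever the interactions involving each response have a small enough weighted sum. For local logits the bound does not depend on the number of responses, on the numbers of categories or on the margins. Its order is exact: on every association graph of maximum degree $\Delta\ge2$, the largest bound on the log odds ratios that guarantees existence of the pairwise model is of order $1/\Delta$. The proof inverts the multivariate logistic transform by a series that converges uniformly in the dimension. Under conditions of the same form, the multivariate Plackett construction is a copula in every dimension, and the likelihood of pairwise models, also with independent latent uncertainty indicators, can be approximated in polynomial time.
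\end{abstract}

\section{Introduction}

When a questionnaire is analysed, the quantities of interest are usually the distribution of each answer and the association within each pair of answers. The multivariate logistic model takes these quantities as its parameters. It completes them with one interaction for every larger set of responses, computed in the marginal table of that set \citep{liang,molenberghs,glonek}. Since there are exponentially many such sets, their interactions are often fixed at zero. We call the result the \emph{pairwise model}. It is, for instance, the law of the aware answers in the Hierarchical Marginal Model with Latent Uncertainty (HMMLU) of \citet{colombi}, who use their Assumption A3 in this form and observe that it may be too restrictive for more than three items.

The price of this parameterization is that the model may not exist. Values of the parameters are called \emph{compatible} when some strictly positive joint distribution has them. For $v$ responses, compatibility involves $2^v$ marginal tables, each defined implicitly by the smaller ones. In a regression it must also hold at every value of the covariates, and hence over a range of univariate margins.

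We give a condition for compatibility that can be read off the parameters and that does not deteriorate with $v$. To describe the results for the pairwise model with local logits, let $w_{ij}$ be the largest absolute log odds ratio in a $2\times2$ subtable of responses $i$ and $j$.
\begin{itemize}
\item[i)] If $\sum_j w_{ij}\le1/80$ for every $i$, the model exists, whatever the number of responses, the numbers of categories and the margins. The general result allows interactions of all orders and all the usual types of logit (Theorem~\ref{main}, Corollary~\ref{local}).
\item[ii)] On every graph of maximum degree $\Delta\ge2$, the largest common bound on the $w_{ij}$ that guarantees existence lies between two absolute constants times $1/\Delta$. The upper bound is caused by the null higher order interactions: on a star, the bivariate tables alone can be realized up to order $1/\sqrt\Delta$ (Theorem~\ref{star}, Corollary~\ref{graph}). Even a small positive log odds ratio common to all pairs fails in a long enough questionnaire (Theorem~\ref{common}).
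\item[iii)] Under a condition of the same form as in i), the multivariate Plackett function of \citet{molenberghs} is a copula in every dimension (Theorem~\ref{plackett}).
\item[iv)] Under such a condition, the likelihood of the pairwise model, and of the HMMLU with independent latent variables, has a fully polynomial approximation scheme (Theorem~\ref{algo}).
\end{itemize}

The known theory of the parameter space is qualitative or algorithmic. The map from probabilities to parameters is a diffeomorphism onto its range \citep{bergsma,bartolucci}. Thus, for fixed $v$ and fixed margins, some neighbourhood of independence is compatible, with no control on its size. By the ordered decomposability criterion of \citet{bergsma}, the parameters are not variation independent for $v\ge3$ \citep[see also][]{lupparelli}. An explicit inverse is known for $v\le2$ and in special cases \citep{marchetti}. \citet{qaqish} decide the compatibility of a given vector by building the whole table. Whether the Plackett construction gives a proper distribution is left open in \citet[Section~4.8]{joe}, where it is studied in greater generality. \citet{agresti} lists likelihood inference for complex marginal models among the challenges of categorical data analysis.

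The closest existence theorems that we know of come from statistical mechanics. When all responses are rare events, the pairwise model tends to the Kirkwood closure (see Appendix~B), whose existence at low density was proved by \citet{ambartzumian}, \citet{kuna} and \citet{frommer}. There the joint moments are given by a formula, whereas here they are unknown. \citet{koralov} constructs a pair potential with given weak correlations at low density, so that the higher order interactions vanish in the full table rather than in each marginal table. \citet{jansen} use trees to invert the relation between densities and activities. We borrow two ideas from this literature: charging the terms of an expansion to trees by a deterministic rule \citep{penrose}, and summing the trees under a local condition \citep{kotecky}. The new steps are a recursion for the inverse of the multivariate logistic transform and a coding of its terms that avoids factorial growth.

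Section~\ref{binary} presents the problem for binary responses. The existence theorem is proved in Section~\ref{general} and the converse results in Section~\ref{necessary}. Section~\ref{computing} deals with the likelihood, and Section~\ref{conclusion} with what remains open. Two Appendices contain auxiliary calculations.

\section{Compatibility for binary responses}\label{binary}

Let $X_1,\dots,X_v$ take the values $\pm1$. The interaction of a set $S$ of responses is
\[
\eta^S=\sum_{x_S}\Big(\prod_{i\in S}x_i\Big)\log p(x_S).
\]
It is a logit when $|S|=1$ and a log odds ratio when $|S|=2$.

Suppose that all the proper marginal tables of $S$ have been found. The real arrays with these margins form a line $p(x_S)+z\prod_{i\in S}x_i$, and they are positive on an open interval of values of $z$. If the interval is not empty, $\eta^S$ increases strictly from $-\infty$ to $+\infty$ along it. Therefore the parameters determine at most one distribution, and they are compatible exactly when none of the successive intervals is empty \citep{qaqish}.

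For three responses with uniform margins, the correlations are $\rho_{ij}=\tanh(\eta^{\{i,j\}}/4)$ and the pairwise model is
\[
p(x)=\tfrac18\,(1+\rho_{12}x_1x_2+\rho_{13}x_1x_3+\rho_{23}x_2x_3).
\]
Compatibility amounts to four linear inequalities in the $\rho_{ij}$. From the fourth response on, each step solves a nonlinear equation whose coefficients depend on all the earlier solutions. The difficulty is to show that the corrections made at these steps do not accumulate.

\section{Compatibility for general categorical responses}\label{general}

Let $\V=\{1,\dots,v\}$, and let the response $R_i$ have categories $1,\dots,m_i$ and a strictly positive margin $\mu_i$. Its $r$th logit, for $r<m_i$, compares two sets of categories $A^-_{ir}$ and $A^+_{ir}$. These are $\{r\},\{r+1\}$ for local logits, $\{\le r\},\{>r\}$ for global logits, $\{r\},\{>r\}$ for continuation logits, and $\{\le r\},\{r+1\}$ for reverse continuation logits.

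By an \emph{event} for $R_i$ we mean a nonzero function $A$ from the categories to $[0,1]$, sets being identified with their indicators. For a vector $\sigma$ indexed by the categories, write $\sigma(A)=\sum_r\sigma(r)A(r)$. Fix a finite list $\Omega_i$ of events that contains the singletons and the sets $A^\pm_{ir}$. Other events will be needed only in Section~\ref{computing}. For $S\subseteq\V$ and $A_S\in\Omega_S=\prod_{i\in S}\Omega_i$, put
\begin{equation}\label{ell}
p(A_S)=\sum_r p(r)\prod_{i\in S}A_i(r_i),\qquad
\ell_S(A_S)=\log\frac{p(A_S)}{\prod_{i\in S}\mu_i(A_i)} .
\end{equation}
For a function $f$ on $\Omega_i$, let $(D_if)(r)=f(A^+_{ir})-f(A^-_{ir})$. An operator with index $i$ acts on the $i$th argument of a function, and an operator with index $S$ is the product over $i\in S$. The interactions of $p$ are then
\[
\eta^S=D_S\ell_S,\qquad |S|\ge2 .
\]
The margins and the interactions determine at most one positive distribution \citep{bartolucci}.

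\subsection{An assumption of weak association}

Let $G_i$ be the space of the functions $A\mapsto\sigma(A)/\mu_i(A)$ on $\Omega_i$ with $\sum_r\sigma(r)=0$. For each type of logit, if $D_i$ annihilates such a function then $\sigma$ is proportional to $\mu_i$, and so $\sigma=0$. Hence $D_i$ maps $G_i$ bijectively onto $\mathbb R^{m_i-1}$. Let $K_i$ be the inverse of this bijection, and put
\[
Q_i=K_iD_i,\qquad E_i=I-Q_i,\qquad \kappa_i=\|Q_i\|+\|E_i\|,\qquad \theta_S=K_S\eta^S .
\]
Here $\|\cdot\|$ is the maximum norm or the corresponding operator norm. The operators $Q_i$ and $E_i$ are complementary projections. The first annihilates the constants and the second annihilates $G_i$. For local logits, with $\Omega_i$ the list of singletons, $E_i$ is simply expectation under $\mu_i$.

\begin{description}
\item[Assumption W:] \emph{Weak association.} For every $i\in\V$,
\[
\sum_{S\ni i,\ |S|\ge2}\|\theta_S\|\prod_{j\in S}\frac{4\kappa_j}{3}\le\frac15 .
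\]
\end{description}

\subsection{An expansion of the inverse transform}

We first solve the problem for the interactions $t\eta^S$, with $t$ in a small complex disc whose radius may depend on everything. Consider the arrays
\[
p(r)=\prod_i\mu_i(r_i)\Big\{1+\sum_{|T|\ge2}\varphi_T(r_T)\Big\},\qquad \varphi_T\in\bigotimes_{i\in T}G_i .
\]
They have total mass one and margins $\mu_i$, and they satisfy
\begin{equation}\label{linear}
\exp\ell_S=1+\sum_{T\subseteq S,\ |T|\ge2}\varphi_T .
\end{equation}
The differential at $\varphi=0$ of the map $\varphi\mapsto(D_S\ell_S)_{|S|\ge2}$ is $\varphi\mapsto(D_S\varphi_S)_{|S|\ge2}$, which is invertible. By the inverse function theorem there is a solution of $D_S\ell_S=t\eta^S$, holomorphic near $t=0$, with $\varphi=0$ at $t=0$. Define functions $\Phi_T$ on $\Omega_T$ by M\"obius inversion, and expand them in $t$:
\begin{equation}\label{mobius}
\ell_S=\sum_{T\subseteq S}\Phi_T,\qquad \Phi_T=\sum_{n\ge1}t^n\Phi_T^{(n)} .
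\end{equation}
Note that $\Phi_T=0$ for $|T|\le1$. For $B\subseteq T$ let $\Phi_{T,B}=E_BQ_{T\setminus B}\Phi_T$, so that $\Phi_T=\sum_B\Phi_{T,B}$.

\begin{Lemma}\label{recursion}
Let $|T|\ge2$. Then $\Phi_{T,\emptyset}=t\theta_T$. If $B\ne\emptyset$ and $i=\min B$, then
\begin{equation}\label{rec}
\Phi_{T,B}=-E_BQ_{T\setminus B}N_{i,T},\qquad
N_{i,T}=\sum_{k\ge2}\frac1{k!}\sum_{\substack{T_1\cup\dots\cup T_k=T\\ i\in T_1\cap\dots\cap T_k}}\Phi_{T_1}\cdots\Phi_{T_k}.
\end{equation}
\end{Lemma}

\emph{Proof.} As each $Q_j$ annihilates the constants, $Q_T\Phi_T=Q_T\ell_T=K_TD_T\ell_T=t\theta_T$. Now let $i\in S$. By \eqref{linear},
\[
\exp(\ell_S-\ell_{S\setminus i})-1=\exp(-\ell_{S\setminus i})\sum_{T\subseteq S,\ T\ni i,\ |T|\ge2}\varphi_T ,
\]
and the right side, as a function of $A_i$, belongs to $G_i$. So $E_i$ annihilates the left side. Expanding the exponential gives
$\sum_{T\subseteq S,\,T\ni i}E_i(\Phi_T+N_{i,T})=0$.
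This holds for every $S\ni i$, so each summand vanishes, by induction on $|T|$. Applying the remaining projections gives \eqref{rec}. \eop

The iteration of \eqref{rec} is described by trees. A \emph{history} is a finite rooted tree in which the children of each node are ordered, and each node $x$ carries two sets $B_x\subseteq T_x\subseteq\V$, subject to the following rules.
\begin{itemize}
\item[i)] At a leaf, $|T_x|\ge2$ and $B_x=\emptyset$.
\item[ii)] An internal node $x$ has $k_x\ge2$ children $y$, and $T_x$ is the union of their sets $T_y$. Moreover $B_x\neq\emptyset$, and the \emph{pivot} $\min B_x$ belongs to all these $T_y$.
\item[iii)] An index is \emph{shared} at $x$ if it belongs to $T_y$ for at least two children $y$. If $j\in T_y$ for a child $y$ and $j$ is not shared at $x$, then $j\in B_x$ if and only if $j\in B_y$.
\end{itemize}
Write $T(h)$ and $B(h)$ for the sets at the root of $h$, and $n(h)$ for the number of leaves. If $h$ is a single leaf, put $\val(h)=\theta_{T(h)}$. If its root has the subtrees $h_1,\dots,h_k$, put
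\begin{equation}\label{val}
\val(h)=-\frac1{k!}\Big(\prod_{j\text{ shared at the root}}P_j\Big)\big\{\val(h_1)\cdots\val(h_k)\big\},
\end{equation}
where $P_j=E_j$ if $j\in B(h)$ and $P_j=Q_j$ otherwise.

In \eqref{rec}, split each factor $\Phi_{T_l}$ into its components $\Phi_{T_l,B_l}$. If $j$ belongs to only one $T_l$, the projection at $j$ acts on that factor alone. It leaves the factor unchanged when rule iii) holds, and annihilates it otherwise. Induction on $n$ now shows that the coefficient of $t^n$ in $\Phi_{T,B}$ is the sum of the values of the histories with $n$ leaves and root sets $T,B$. Consequently,
\begin{equation}\label{hist}
\Phi_T^{(n)}=\sum_{h:\ T(h)=T,\ n(h)=n}\val(h).
\end{equation}

\subsection{A bound on the histories}

The same $n$ leaves can be merged in factorially many orders, so a term by term majorization of \eqref{rec} that forgets the sets $B_x$ is not enough. Two facts reduce the count. The set $B_x$ determines the pivot of the last merger. Also, by rule iii), an index can enter or leave $B_x$ only at a node where it is shared.

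Let $\tau_S,\alpha_j,\beta_j$ be nonnegative numbers with $\alpha_j+\beta_j\ge1$. In this subsection $\kappa_j$ stands for $\alpha_j+\beta_j$. Put $\gamma_j(B)=\beta_j$ if $j\in B$ and $\gamma_j(B)=\alpha_j$ otherwise, and define
\[
\gamma(h)=\prod_{x\text{ internal}}\ \prod_{j\text{ shared at }x}\gamma_j(B_x),\qquad
W(h)=\gamma(h)\prod_{x\text{ leaf}}\tau_{T_x}\prod_{x\text{ internal}}\frac1{k_x!}.
\]

\begin{Lemma}\label{count}
Suppose that $\sum_{S\ni i,\,|S|\ge2}\tau_S\prod_{j\in S}(4\kappa_j/3)\le1/5$ for every $i$. Then, for every $o\in\V$,
\[
\sum_{h:\ o\in T(h)}(11/10)^{n(h)}\,W(h)\le\frac14 .
\]
\end{Lemma}

\emph{Proof.} We code histories by simpler objects, bound the weight of the histories with a given code, and sum over the codes.

\emph{Step 1: diagrams.} A \emph{diagram with entry $o$} is a finite object defined recursively. It has a root \emph{block}, which is a set $S\ni o$ with $|S|\ge2$. For each $j\in S$, including $o$, this block has a \emph{slot at $j$}, which holds a possibly empty sequence of \emph{groups}. A group in a slot at $j$ consists of an integer $k\ge2$, a position $s\in\{1,\dots,k\}$, and an ordered list of $k-1$ diagrams with entry $j$. The blocks, slots and groups of a diagram include those of the diagrams nested in it. Slots are ordered depth first: the slots of the root block come in increasing order of $j$, and each is followed immediately by the slots of the diagrams that it holds.

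To a history $h$ and an index $o\in T(h)$ we associate a diagram $\Gamma(h,o)$ with entry $o$, whose blocks are the sets at the leaves of $h$. A single leaf gives one block with empty slots. Otherwise, let the root have pivot $i$ and subtrees $h_1,\dots,h_k$, and let $s$ be the first position with $o\in T(h_s)$. Take $\Gamma(h_s,o)$ and find its first slot at $i$, which exists by rule ii). At the end of the sequence in this slot, append the group formed by $k$, $s$ and the diagrams $\Gamma(h_l,i)$, $l\ne s$. The result is $\Gamma(h,o)$. Its groups correspond to the internal nodes of $h$, with the same values of $k$.

All the inserted slots come after the slot that receives them, which therefore remains the first slot at $i$. It follows that $\Gamma(h,o)$ and the pivot $i$ determine $k$, $s$ and the diagrams of $h_1,\dots,h_k$. To recover them, remove the last group from the first slot at $i$.

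\emph{Step 2: histories with a given diagram.} Let $\Gamma$ have entry $o$, let $T$ be the union of its blocks, and let $d_j$ be the number of blocks that contain $j$. For $B\subseteq T$, let $Z(\Gamma,B)$ be the sum of $\gamma(h)$ over the histories with $\Gamma(h,o)=\Gamma$ and $B(h)=B$. Put
\[
\lambda_j(1,B)=1_{\{j\notin B\}},\qquad \lambda_j(d,B)=\gamma_j(B)\,\kappa_j^{\,d-2}\quad(d\ge2).
\]
The two values of $\lambda_j(d,B)$, for $j\in B$ and for $j\notin B$, add up to $\kappa_j^{d-1}$. We claim that
\begin{equation}\label{claim}
Z(\Gamma,B)\le\prod_{j\in T}\lambda_j(d_j,B).
\end{equation}

The proof is by induction on the number of blocks. With one block, both sides equal $1_{\{B=\emptyset\}}$. With more blocks, we may assume that some history contributes. All the contributing histories have the pivot $\min B$. By Step~1, their subtrees have the same diagrams $\Gamma_1,\dots,\Gamma_k$, and in particular they have the same shared indices at the root. Hence
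\[
Z(\Gamma,B)\le\prod_{j\text{ shared}}\gamma_j(B)\sum_{B_1,\dots,B_k}\ \prod_{l=1}^kZ(\Gamma_l,B_l),
\]
where the $B_l$ agree with $B$ on the indices that are not shared. After inserting the induction hypothesis, the sum factorizes over $j$. An index that is not shared contributes $\lambda_j(d_j,B)$. An index that occurs in $q\ge2$ of the $\Gamma_l$ contributes $\gamma_j(B)\kappa_j^{d_j-q}$, which is at most $\lambda_j(d_j,B)$. This proves \eqref{claim}.

Summing over $B$ gives $\sum_BZ(\Gamma,B)\le\prod_{j\in T}\kappa_j^{d_j-1}$, and so
\begin{equation}\label{diagram}
\sum_{h:\ \Gamma(h,o)=\Gamma}W(h)\le\prod_{\text{blocks }S}\Big(\tau_S\prod_{j\in S}\kappa_j\Big)\prod_{\text{groups}}\frac1{k!}.
\end{equation}

\emph{Step 3: the sum over diagrams.} Weight each diagram by the right side of \eqref{diagram}, with an extra factor $11/10$ per block. Let $Y_q(o)$ be the total weight of the diagrams with entry $o$ and at most $q$ levels of blocks, so that $Y_0=0$. Suppose that $Y_q(j)\le y=\log(5/4)$ for all $j$. The groups formed from these diagrams in a given slot have total weight at most
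\[
\sum_{k\ge2}\frac{k\,y^{k-1}}{k!}=e^y-1=\frac14 ,
\]
so the sequences of such groups have total weight at most $4/3$. Therefore
\[
Y_{q+1}(o)\le\frac{11}{10}\sum_{S\ni o}\tau_S\prod_{j\in S}\frac{4\kappa_j}3\le0.22<y .
\]
The lemma follows by letting $q\to\infty$, since $y<1/4$. \eop

\subsection{Consequences of weak association}

We can now prove the main result.

\begin{Theorem}\label{main}
Under Assumption W there is a strictly positive distribution with margins $\mu_i$ and interactions $\eta^S$. It is given by
\[
p(r)=\prod_{i\in\V}\mu_i(r_i)\,\exp\Big\{\sum_{T\subseteq\V}\sum_{n\ge1}\Phi_T^{(n)}(r_T)\Big\},
\]
and it satisfies \eqref{mobius}, with $t=1$, for every $S$. The function $\Phi_T^{(n)}$ is a homogeneous polynomial of degree $n$ in the interactions of the subsets of $T$, and
\begin{equation}\label{decay}
\sum_{T\ni i}\sum_{n\ge1}(11/10)^n\,\big\|\Phi_T^{(n)}\big\|\le\frac14\qquad\text{for every }i\in\V .
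\end{equation}
\end{Theorem}

\emph{Proof.} Take $\tau_S=\|\theta_S\|$, $\alpha_j=\|Q_j\|$ and $\beta_j=\|E_j\|$. By \eqref{val} and induction, $\|\val(h)\|\le W(h)$. Thus \eqref{hist} and Lemma~\ref{count} give \eqref{decay}. Homogeneity is clear from \eqref{hist}.

The series \eqref{mobius} therefore define functions $\ell_S(\cdot\,;t)$ that are holomorphic for $|t|<11/10$ and real for real $t$. Put $p_t(r)=\prod_i\mu_i(r_i)\exp\ell_\V(r;t)$. The identities
\[
p_t(A_S)=\prod_{i\in S}\mu_i(A_i)\,\exp\ell_S(A_S;t)\quad(S\subseteq\V),\qquad
D_S\ell_S(\cdot\,;t)=t\eta^S\quad(|S|\ge2)
\]
hold near $t=0$, and hence on the whole disc. At $t=1$ the array $p_t$ is positive. The first identity, for $|S|\le1$, says that it has total mass one and margins $\mu_i$. The two identities together say that its interactions are the $\eta^S$. \eop

For local logits, Assumption W has a form that does not involve the margins. Let $w_S$ be the largest absolute value of a sum of the entries of $\eta^S$ over a product of intervals. Such a sum is the log odds ratio of order $|S|$ in a $2\times\dots\times2$ subtable. For binary responses, $w_S=|\eta^S|$.

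\begin{Corollary}\label{local}
With local logits, the interactions are compatible with every choice of positive margins if
\[
\sum_{S\ni i,\ |S|\ge2}4^{|S|}\,w_S\le\frac15\qquad\text{for every }i .
\]
In particular, the pairwise model exists if $\sum_jw_{ij}\le1/80$ for every $i$.
\end{Corollary}

\emph{Proof.} Let $\Omega_i$ be the list of singletons. Then $E_i$ is an expectation, so $\kappa_i\le3$. Since $\theta_S=Q_S\theta_S$, the value $\theta_S(r_S)$ is the average, over $r'_S$ drawn from $\prod_{i\in S}\mu_i$, of the alternating sum of $\theta_S$ on the corners of the box spanned by $r_S$ and $r'_S$. As $D_S\theta_S=\eta^S$, each alternating sum is at most $w_S$ in absolute value. Hence $\|\theta_S\|\le w_S$ and Assumption W holds. \eop

The corollary extends to countably many responses, because the finite dimensional tables are consistent by uniqueness. It yields, for example, a stationary categorical time series with any positive margin and any log odds ratios whose sizes $w$, summed over the positive lags, do not exceed $1/160$.

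Theorem~\ref{main} also allows strong association within batteries of items. Its proof uses only that $D_i$ annihilates the constants and is bijective on $G_i$. So $R_i$ may be a whole battery with an arbitrary positive law $\mu_i$, and $D_i$ the contrasts that define the logits and interactions of its items. Indeed, $D_i$ restricted to $G_i$ is the differential of this parameterization at $\mu_i$, which is invertible. Assumption W then bounds only the interactions across batteries, with constants that depend on the $\mu_i$ and not on their number.

\subsection{Global logits and the Plackett construction}

Fix real numbers $\eta^S$, $|S|\ge2$. For $u\in(0,1)^v$, let $p_u$ be the binary distribution with $P(X_i=-1)=u_i$ and interactions $\eta^S$, if it exists. The multivariate Plackett function of \citet{molenberghs} is $C(u)=p_u(-1,\dots,-1)$. The existence of each $p_u$ does not by itself show that $C$ gives nonnegative mass to rectangles.

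\begin{Theorem}\label{plackett}
Suppose that $\sum_{S\ni i,\,|S|\ge2}14^{|S|}|\eta^S|\le1/5$ for every $i$. Then $p_u$ exists for all $u$, and $C$ is a copula with a density between $e^{-v/4}$ and $e^{v/4}$. In particular, the constant global interactions $\eta^S$ are compatible with all positive margins and all numbers of categories.
\end{Theorem}

\emph{Proof.} We use global logits, and a norm in which $Q_i$ is bounded uniformly in the margin. Drop the index $i$, and let $0=u_0<u_1<\dots<u_m=1$ be the cumulative probabilities. For a vector $d=(d_1,\dots,d_{m-1})$, the function $f=Kd$ is
\begin{gather*}
f(\le r)=-(1-u_r)d_r,\qquad f(>r)=u_rd_r,\\
f(\{r\})=-\frac{u_r(1-u_r)d_r-u_{r-1}(1-u_{r-1})d_{r-1}}{u_r-u_{r-1}},
\end{gather*}
with $d_0=d_1$ and $d_m=d_{m-1}$. For any $f$ on $\Omega$, let $\Lip f$ be the larger of the Lipschitz constants of $u_r\mapsto f(\le r)$ and $u_r\mapsto f(>r)$, $0<r<m$. The norm $\|f\|_*=\|f\|+\frac12\Lip f$ satisfies $\|fg\|_*\le\|f\|_*\|g\|_*$.

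If $|d_r|\le M$ and $u_r\mapsto d_r$ has Lipschitz constant $L$, the formulas above give $\|Kd\|\le M+L/4$ and $\Lip Kd\le M+L$. Thus $\|Kd\|_*\le\frac32M+\frac34L$. For $d=Df$ we may take $M=2\|f\|$ and $L=2\Lip f$, whence $\|Q\|_*\le3$ and $\|E\|_*\le4$. For the vector of ones, $\|K1\|_*\le3/2$.

Now $\theta_S=\eta^S\bigotimes_{j\in S}K_j1$. Take $\tau_S=(3/2)^{|S|}|\eta^S|$, $\alpha_j=3$ and $\beta_j=4$. By \eqref{val} and induction, $\val(h)$ has the form $c\bigotimes_jf_j$ with $|c|\prod_j\|f_j\|_*\le W(h)$. In particular $\|\val(h)\|\le W(h)$. Lemma~\ref{count} applies, because $\frac32\cdot\frac43\cdot7=14$. The proof of Theorem~\ref{main} then gives, for every grid of cut points, a table with the required global interactions. By \eqref{decay}, its cell probabilities are within a factor $e^{v/4}$ of the volumes of the cells.

Dichotomizing this table at an interior grid point $u$ gives $p_u$, by the uniqueness shown in Section~\ref{binary}. Hence $p_u$ exists, and the distribution function of the table at $u$ is $C(u)$. Any two points lie on a common grid, so $C$ is Lipschitz. Spread the mass of each cell uniformly over it, and take a weak limit along the dyadic grids. The limit has uniform margins, a density within the stated bounds, and distribution function $C$. \eop

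\section{Necessary conditions}\label{necessary}

We next show that a restriction of the above size cannot be avoided. The \emph{star model} is the pairwise model for binary responses $X_0,X_1,\dots,X_\Delta$ with uniform margins, log odds ratio $a$ between $X_0$ and each other response, and no other association. Let $I_\Delta$ be the set of the $a\ge0$ for which it exists.

Without the constraints on the higher order interactions, these bivariate tables can be realized for every $a\le2/\sqrt\Delta$, with $X_1,\dots,X_\Delta$ mutually independent. Indeed, take the signs of independent standard normal variables $Z_1,\dots,Z_\Delta$ and of $b\sum_{j\ge1}Z_j+(1-\Delta b^2)^{1/2}Z_0$, with $Z_0$ a further one and $0\le b<\Delta^{-1/2}$. Then $\tanh(a/4)=(2/\pi)\arcsin b$. The star model fails much earlier, for most values of $a$ beyond order $1/\Delta$.

\begin{Theorem}\label{star}
There is an absolute constant $C_0$ such that, for all $\Delta\ge2$ and $a>0$, the proportion of the interval $[0,a]$ that lies in $I_\Delta$ is at most $C_0(a\Delta)^{-1/6}$.
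\end{Theorem}

\emph{Proof.} Let $M_k(a)=\mathrm E(X_0X_1\cdots X_k)$. By uniqueness, this moment does not depend on $\Delta\ge k$, the law is symmetric in $X_1,\dots,X_\Delta$, and these variables are independent. Their products of $k$ distinct factors are orthonormal, so Bessel's inequality gives $\binom\Delta kM_k^2\le1$. Hence
\begin{equation}\label{bessel}
|M_k|\le(k/\Delta)^{k/2}\qquad\text{on }I_\Delta .
\end{equation}
As $M_1(a)=\tanh(a/4)$, we get in particular $I_\Delta\subseteq[0,5/\sqrt\Delta]$.

Apply Corollary~\ref{local} to the star with $k$ leaves and log odds ratio $1/(80k)$. Only sets $T\ni0$ contribute to the expansion. By \eqref{decay} and homogeneity, $M_k$ extends holomorphically to the disc of radius $1/(80k)$, where $|M_k|\le e^{1/4}<2$. We show in Appendix~A that its $k$th Taylor coefficient is $4^{-k}\tanh^{(k)}(0)$, and that for odd $k$ this is at least $\{k/(2\pi e)\}^k$ in absolute value.

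Now fix $a$. Let $J=\{s\in[0,1]:as\in I_\Delta\}$ have measure $\delta>0$, and put $\epsilon=(a\Delta)^{-1/3}$. We may assume $\epsilon\le1/2$. If $80a>\epsilon$, then $\delta\le5/(a\sqrt\Delta)\le5\sqrt{80}\,\epsilon$ and we are done.

Otherwise, let $k$ be the largest odd integer with $80ka\le\epsilon$. Then $ka\ge\epsilon/240$ and $k/\Delta\le\epsilon^4$. The function $s\mapsto M_k(as)$ is bounded by $2$ on $|s|\le1/\epsilon$. On $[0,1]$ it therefore differs by at most $2\epsilon^{2k}$ from its Taylor polynomial $P$ of degree $2k$. By \eqref{bessel}, $|P|\le3\epsilon^{2k}$ on $J$. Every coefficient of $P$ is at most $(4e/\delta)^{2k}\sup_J|P|$ in absolute value (Appendix~A). For the coefficient of $s^k$ this gives
\[
\Big(\frac{\epsilon}{480\pi e}\Big)^k\le3\Big(\frac{4e\epsilon}{\delta}\Big)^{2k}.
\]
Taking $k$th roots, $\delta^2$ is at most an absolute constant times $\epsilon$. \eop

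Fix a graph $\mathcal G$ on $\V$ and the numbers of categories, and consider the pairwise models with local logits whose log odds ratios vanish off the edges. Let $a(\mathcal G)$ be the supremum of the $a$ such that every model of this kind with $\max w_{ij}\le a$ exists for all positive margins.

\begin{Corollary}\label{graph}
There is an absolute constant $C_1$ such that, for every graph of maximum degree $\Delta\ge2$ and all numbers of categories,
\[
\frac1{80\,\Delta}\le a(\mathcal G)\le\frac{C_1}{\Delta}.
\]
\end{Corollary}

\emph{Proof.} The lower bound is Corollary~\ref{local}. For the upper bound, Theorem~\ref{star} gives a value $a\le C_1/\Delta$ outside $I_\Delta$. Keep only the edges at a vertex of degree $\Delta$. For binary responses this is the star model, which does not exist.

In general, take $\mu_i(1)=1/2$. On these edges, let the first local log odds ratio be $a$ and all the others zero. Suppose that such a distribution exists. We show by induction on $k\le\Delta$ that the binary star with $k$ leaves exists, which is a contradiction. The case $k=1$ is clear. Given the binary star with $k-1$ leaves, split each level $+1$ independently into the categories $2,\dots,m_i$, in proportion to $\mu_i$. This produces the prescribed parameters. By uniqueness, collapsing the supposed table of the centre and $k$ leaves therefore gives a positive binary table whose proper margins are those of the star model. By Section~\ref{binary}, its highest interaction can be set to zero. \eop

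Positive association among all the items might be expected to behave better, since a common latent trait produces it for any number of items. The next theorem shows that it too admits no range that is free of the dimension.

\begin{Theorem}\label{common}
For every $0<a\le1/3$ there are a number of binary responses and positive margins for which the pairwise model with all log odds ratios equal to $a$ does not exist.
\end{Theorem}

\emph{Proof.} Suppose that it always exists. Take three classes of $n$ responses, with $P(X_j=1)$ equal to $1/2$, $\epsilon$ and $1-\epsilon$. For a response in the last two classes, let $\sigma_j=\pm1$ be its rare value and $H_j$ the indicator of $X_j=\sigma_j$. Let $S$ be a set of such responses, $\sigma=\sum_{j\in S}\sigma_j$, and $X_0$ a response in the first class. Appendix~B shows that, as $\epsilon\to0$,
\begin{equation}\label{rare}
\epsilon^{-|S|}\,\mathrm E\prod_{j\in S}H_j\to e^{a(\sigma^2-|S|)/2},\qquad
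\mathrm E\Big(X_0\,\Big|\prod_{j\in S}H_j=1\Big)\to\tanh\frac{a\sigma}2 .
\end{equation}
By uniqueness, these expectations depend only on the classes of the responses involved, and not on $n$.

Let $\bar X$ be the average of the first class, and let $Y_\pm$ be $e^{a/2}/\epsilon$ times the average of the $H_j$ with $\sigma_j=\pm1$. Put $Z_k=e^{-ak^2/2}(Y_+^k-Y_-^k)/2$. Let first $n\to\infty$, so that terms with a repeated response drop out, and then $\epsilon\to0$. By \eqref{rare},
\[
\mathrm E\,Y_+^kY_-^l\to e^{a(k-l)^2/2},\qquad \mathrm E\,\bar XY_\pm^k\to\pm e^{ak^2/2}\tanh(ak/2).
\]
The matrix of second moments of $(\bar X,Z_1,Z_2)$ thus tends to
\[
\begin{pmatrix}
\tanh(a/4)&\tanh(a/2)&\tanh a\\
\tanh(a/2)&\sinh a&\sinh2a\\
\tanh a&\sinh2a&\sinh4a
\end{pmatrix},
\]
which must be positive semidefinite. Write $s=\sinh(a/2)$, $x=\cosh(a/2)$ and $c=\cosh a$. The lower $2\times2$ block is positive definite, since $\sinh4a-\sinh^22a/\sinh a=16s^3xc(2c+1)$. Its Schur complement is
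\[
\frac{s}{1+x}-\frac{s}{2x^3}-\frac{s^3(2c+1)}{4c^3x^3}
=\frac{s^3}{4c^3x^3}\Big[2c^3\Big\{1+\frac{x^2}{(1+x)^2}\Big\}-(2c+1)\Big].
\]
For $a\le1/3$ we have $c\le1.06$ and $x/(1+x)\le0.505$. The first term in the square brackets is then below $3$, while $2c+1>3$. The Schur complement is negative, a contradiction. \eop

\section{Computing the likelihood}\label{computing}

In the HMMLU, a binary latent variable $U_i$ decides whether item $i$ receives an aware answer. Aware answers follow the corresponding margin of a pairwise model $p$. Uncertain answers are drawn independently from distributions $g_i$ \citep[Theorem~1]{colombi}. Suppose that the $U_i$ are independent, as in the model selected in the application of that paper, with $P(U_i=1)=\pi_i$. The probability of the answers $r$, a mixture over $2^v$ latent classes, is then $p(A_\V)$ in the notation \eqref{ell}, with
\[
A_i(x)=\pi_i\,1_{\{x=r_i\}}+(1-\pi_i)\,g_i(r_i).
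\]
We exclude the trivial case in which some $A_i$ is zero. The choice $\pi_i=1$ for all $i$ gives the pairwise model itself. Costs are counted in operations on real numbers.

\begin{Theorem}\label{algo}
Consider a pairwise model with local logits, $v\ge2$ responses, at most $m$ categories per response, and $\sum_jw_{ij}\le1/225$ for every $i$. For $0<\delta<1$, the log-likelihood $\log p(A_\V)$ can be computed with error at most $\delta$
\begin{itemize}
\item[i)] deterministically, in $(v/\delta)^{O(\log(m\Delta))}$ operations, if the association graph has maximum degree at most $\Delta\ge1$;
\item[ii)] with probability at least $3/4$, in $(v/\delta)^{O(\log m)}$ operations, for every graph.
\end{itemize}
\end{Theorem}

\emph{Proof.} Let $\Omega_i$ consist of the singletons and $A_i$. The value at $A_i$ of a member of $G_i$ is an average of its values at the singletons. So we still have $\|\theta_{\{i,j\}}\|\le w_{ij}$ and $\|Q_i\|\le2$, and hence $\kappa_i\le5$. Assumption W holds because $(20/3)^2/225<1/5$. By Theorem~\ref{main},
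\[
\log p(A_\V)=\sum_i\log\mu_i(A_i)+\sum_{n\ge1}\sum_T\Phi_T^{(n)}(A_T).
\]
By \eqref{decay}, the terms with $n>N=\lceil\log(v/\delta)/\log1.1\rceil$ contribute at most $\delta/4$. By \eqref{hist}, $\Phi_T^{(n)}$ vanishes unless $T$ is connected in the graph and $|T|\le n+1$.

For a given $T$ with $|T|\le N+1$, the coefficients of order at most $N$ can be found in $m^{O(N)}$ operations. Run \eqref{rec} on the subsets of $T$, one order at a time. The functions $N_{i,T}$ are obtained by M\"obius inversion from the series $e^f-1-f$ with $f=\ell_S-\ell_{S\setminus i}$, whose coefficient of order $n$ involves only lower orders. The connected sets with at most $N+1$ elements can be listed from the walks of length at most $2N$. This proves i), by the truncation method of \citet{barvinok} and \citet{patel}.

For ii) we sample the sets $T$. Only diagrams whose blocks are pairs have nonzero weight. The \emph{shape} of such a diagram is obtained by erasing the indices, while keeping in each block the distinction between the entry slot and the other slot. There are at most $18^n$ shapes with $n$ blocks. Indeed, give weight $1/18$ to each block and weight one to each group. The induction in Step~3 of Lemma~\ref{count} keeps the total weight below $1/10$, since $\sum_{k\ge2}k\,10^{1-k}<1/4$ and $(4/3)^2/18<1/10$.

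Choose uniformly a shape with $n$ blocks and an entry in $\V$. Working down from the root, give a block with entry $i$ the second index $j$ with probability $w_{ij}$, and abort with the remaining probability. Let $q_n(T)$ be the probability of completing a diagram whose blocks have union $T$. By \eqref{hist} and \eqref{diagram},
\[
\big\|\Phi_T^{(n)}\big\|\le25^n\cdot v\,18^n\,q_n(T).
\]
So $\Phi_T^{(n)}(A_T)/q_n(T)$, taken as zero on abortion, is an unbiased estimator of $\sum_T\Phi_T^{(n)}(A_T)$, bounded in absolute value by $v\,450^n$. For each shape and each $S\subseteq T$, a recursion along the shape gives the probability of completing it with all indices in $S$. Inclusion and exclusion then give $q_n(T)$ in $e^{O(n)}$ operations. Since $v\,450^N$ is polynomial in $v/\delta$, Chebyshev's inequality shows that polynomially many draws for each $n\le N$ suffice. \eop

\section{Concluding remarks}\label{conclusion}

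The existence of a multivariate logistic model is guaranteed by a bound on the total association of each response, however many responses there are. For local logits, and for constant global interactions, the bound holds for all margins, and so at every value of covariates that act on the margins. Section~\ref{necessary} quantifies how restrictive null higher order interactions are. On a star they reduce the guaranteed range of the log odds ratio from order $\Delta^{-1/2}$ to order $\Delta^{-1}$.

The results are sharp in order only. The constants $1/80$ and $C_1$ are far apart, and the exponents in Theorem~\ref{algo} are large, so that theorem does not yet provide a practical fitting algorithm. Theorem~\ref{plackett} does not describe all the parameters for which the Plackett function is a copula.

Finally, Corollary~\ref{graph} concerns the least favourable parameters within a given bound, and particular models may exist well beyond it. The proof of Theorem~\ref{common} uses unequal margins. We do not know whether a fully exchangeable pairwise model, with equal margins and a fixed positive log odds ratio, can exist for every number of responses.

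\section*{Appendix A: Calculations for the star model}

\emph{The Taylor coefficient of $M_k$.} Let $a$ be small, and put
\[
F(z)=\sum_{\emptyset\ne S\subseteq\{1,\dots,k\}}M_{|S|}(a)\prod_{j\in S}z_j .
\]
If $z_j=\pm1$ on $S$ and $z_j=0$ elsewhere, then $F(z)=\mathrm E(X_0\mid X_S=z_S)$. The prescribed interaction of $\{0\}\cup S$ therefore reads
\begin{equation}\label{stareq}
2^{-|S|}\sum_{z_S\in\{-1,1\}^S}\Big(\prod_{j\in S}z_j\Big)\artanh F(z_S,0)=
\begin{cases}a/4,&|S|=1,\\0,&|S|\ge2.\end{cases}
\end{equation}

We first show that $M_k=O(a^k)$. This is clear for $k=1$, and all the $M_j$ are $O(a)$. Assume the bound for $j<k$, and write $F=F_0+M_kz_1\cdots z_k$. On the cube,
\[
\artanh F=\artanh F_0+M_kz_1\cdots z_k+O(a^2|M_k|).
\]
Here $F_0$ is a polynomial in $az$ with bounded coefficients and no constant term. For $|S|=k$, the contrast in \eqref{stareq} annihilates the monomials of degree less than $k$, so $\artanh F_0$ contributes $O(a^k)$. Hence $M_k=O(a^k)$.

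As $a\to0$, the polynomial $F(4y/a)$ thus converges to a multi-affine polynomial $\tilde F(y)$. Divide \eqref{stareq} by $(a/4)^{|S|}$. The left side becomes a central difference quotient, which tends to the mixed derivative $\partial_S\artanh\tilde F(0)$. So $\artanh\tilde F\equiv y_1+\dots+y_k$ modulo $y_1^2,\dots,y_k^2$, and then $\tilde F\equiv\tanh(y_1+\dots+y_k)$ modulo the same ideal. Comparing the coefficients of $y_1\cdots y_k$ gives $(4/a)^kM_k(a)\to\tanh^{(k)}(0)$. For odd $k$, the partial fraction expansion of $\tanh$ gives
\[
|\tanh^{(k)}(0)|=2\,k!\,(2/\pi)^{k+1}\sum_{n\ge0}(2n+1)^{-k-1}\ge\{2k/(\pi e)\}^k .
\]

\emph{A Remez-type bound.} Let $P$ have degree at most $N$, and let $J\subseteq[0,1]$ have measure $\delta>0$. Choose $s_0<\dots<s_N$ in the closure of $J$ so that $J\cap[0,s_l]$ has measure $l\delta/N$. Then $|s_l-s_{l'}|\ge|l-l'|\delta/N$. The coefficients of the $l$th Lagrange polynomial for these nodes are at most $2^N(N/\delta)^N/\{l!\,(N-l)!\}$ in absolute value. The sum of these bounds over $l$ is $(4N/\delta)^N/N!$. Hence every coefficient of $P$ is at most $(4e/\delta)^N\sup_J|P|$ in absolute value.

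\section*{Appendix B: Rare responses}

We prove \eqref{rare}. Put $y_S=\mathrm E\prod_{j\in S}H_j$ and
\[
c_S=\exp\Big(a\sum_{\{j,l\}\subseteq S}\sigma_j\sigma_l\Big)=e^{a(\sigma^2-|S|)/2}.
\]
For $T\subseteq S$, let $z_T$ be the probability that, among the responses in $S$, exactly those in $T$ take their rare value. The relation $y_S\sim c_S\epsilon^{|S|}$ is clear for $|S|\le1$. Let $|S|\ge2$, and assume it for the proper subsets of $S$. The prescribed interaction of $S$ is equivalent to
\begin{equation}\label{alt}
\sum_{T\subseteq S}(-1)^{|S\setminus T|}\log\frac{z_T}{c_T\,\epsilon^{|T|}}=0 .
\end{equation}
Since $y_S=O(\epsilon^{|S|-1})$, inclusion and exclusion give $z_T\sim c_T\epsilon^{|T|}$ for $|T|\le|S|-2$. For $|T|=|S|-1$ we have $z_T\le y_T=O(\epsilon^{|T|})$, and these terms enter \eqref{alt} with a negative sign. Therefore $y_S=z_S=O(\epsilon^{|S|})$. It follows that $z_T\sim c_T\epsilon^{|T|}$ also for $|T|=|S|-1$, and \eqref{alt} now gives $y_S\sim c_S\epsilon^{|S|}$.

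The second limit says that the logit of $X_0$, given $\prod_{j\in S}H_j=1$, tends to $a\sum_{j\in S}\sigma_j$. This is clear for $S=\emptyset$. Assume it for every proper subset $T$ of $S$. Given $\prod_{j\in T}H_j=1$, a further rare value in $S$ has probability $O(\epsilon)$. So the logit of $X_0$, given that exactly the responses in $T$ are rare, also tends to $a\sum_{j\in T}\sigma_j$. The alternating sum of these logits over all $T\subseteq S$ is fixed by the interaction of $\{0\}\cup S$. It equals $a\sigma_j$ if $S=\{j\}$, and zero if $|S|\ge2$. The numbers $a\sum_{j\in T}\sigma_j$ have the same alternating sum, which gives the limit for $T=S$.

\end{document}
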